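# The Innermost Stable Circular Orbit of Neutron-Star Binaries with Dynamical Tides: Uniqueness, Monotonicity and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where a neutron-star binary becomes dynamically unstable when the stars have arbitrary masses and an arbitrary finite spectrum of quadrupolar modes. We use hybrid equations whose circular orbits agree with general relativity through fourth post-Newtonian order for point masses. In the linear quadrupolar tide they agree through second post-Newtonian order, at all driving frequencies. For these equations we prove, without expanding in the tidal deformability, that there is exactly one stability limit below the first mode resonance. Its frequency falls strictly whenever any coefficient of the tidal response grows. This gives optimal upper and lower bounds in terms of three numbers per star. For typical equal-mass binaries, dynamical tides put the limit 19–26 per cent below its adiabatic value.

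## I. INTRODUCTION

The last orbits of a neutron-star binary carry most of the information that its inspiral signal holds about dense matter. A natural marker for the end of the inspiral is the innermost stable circular orbit (ISCO), where the equations of motion become unstable with radiation reaction switched off.

Lai and Wiseman [1] (hereafter LW) showed that this orbit is set jointly by relativity and tides. They coupled the point-mass equations of Kidder, Will and Wiseman [2] to Newtonian ellipsoids [3] and located the instability numerically. For two 1.4 $M_\odot$ stars of radius five times their mass, they found an orbital frequency of 488–540 Hz. Their orbital terms stopped at second post-Newtonian (2PN) order, and their tides had no relativistic corrections.

Both ingredients have since improved. A gauge-invariant stability criterion is known at 4PN order for binaries without tides [4]. Damour and Nagar [5] located the last stable orbit for adiabatic tides in the effective-one-body model, and adiabatic tidal dynamics has been carried to high order [6,7]. The relativistic response of a star is well approximated by a sum of oscillators [8], whose coupling to the orbit is known through 3PN order [9]. The work closest to ours is that of Steinhoff, Hinderer, Buonanno and Taracchini [10]. They computed the ISCO of neutron-star–black-hole binaries numerically, using an effective Love number for one mode, and found that dynamical tides matter there.

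To our knowledge, none of these works determines how the ISCO depends on a general mode spectrum, or proves that it is unique once the modes are dynamical. We establish the following.

(i) Below the first resonance there is exactly one stability limit, given by an explicit criterion. Orbits outside it are nonlinearly stable. Orbits just inside it have exactly one growing mode.

(ii) Its frequency decreases strictly with every coefficient of the tidal response.

(iii) The static deformability, its first frequency correction and the lowest mode frequency confine the ISCO to an interval, and this interval is optimal.

*In particular, the stable sequence always ends before the f-mode resonance, and an adiabatic treatment always overestimates the ISCO frequency.* These are theorems about a hybrid Lagrangian, not about the Einstein–Euler equations. Its agreement with general relativity is specified in Sec. II.

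Section II gives the equations of motion. Section III derives the criterion and proves (i)–(iii). Section IV considers the approach to the instability and the role of weakly coupled modes. Section V discusses the limitations. We set $G=c=1$.

## II. EQUATIONS OF MOTION WITH DYNAMICAL TIDES AND RELATIVISTIC CORRECTIONS

Take two nonspinning stars with total mass $M$, reduced mass $\mu$ and $\nu=\mu/M$. For either star, $m$ is its mass, $m'$ that of its companion, and $X=m/M$. As in LW, the motion is symmetric about the orbital plane. We write $\Omega$ for the orbital angular frequency, $x=(M\Omega)^{2/3}$ and $D=\Omega\,\partial_\Omega$, and we work in the range $x\le1/4$.

A sequence of circular orbits with binding energy $E$ and angular momentum $J$ is described by the gauge-invariant function

$$\mathcal G(\Omega)=\Omega J-E,\qquad J=\mathcal G',\qquad E'=\Omega\,\mathcal G'' .\tag{1}$$

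This is the value of the Lagrangian on the orbit.

For point masses write $\mathcal G_{\rm pp}=\tfrac32\mu x+U(\Omega)$, with $\Omega^2U''=\mu x\,p(x)/3$. Equivalently, $dE_{\rm pp}/dx=-\tfrac12\mu(1-p)$. The 4PN binding energy [11] gives $p=\sum_{n=1}^4p_nx^n$, where (rounding the known constants)

$$\begin{aligned}
p_1&=\tfrac32+\tfrac16\nu,\qquad p_2=\tfrac{81}8-\tfrac{57}8\nu+\tfrac18\nu^2,\\
p_3&=42.188-154.899\nu+6.458\nu^2+0.027\nu^3,\\
p_4&=155.039-799.286\nu+450.664\nu^2-0.871\nu^3-0.012\nu^4-\tfrac{448}3\nu\ln x .
\end{aligned}\tag{2}$$

For $\nu,x\le1/4$ we have $p_1\ge1.5$, $p_2>8.35$, $p_3>3.86$ and $p_4>35$. Also $3p_4>448\nu/3$, so $p_4x^3$ increases with $x$. Hence

$$p/x\ \text{is positive and increasing},\qquad p(1/4)>1.\tag{3}$$

Each star has the quadrupolar response

$$\lambda(\omega)=\sum_n\frac{\lambda_n}{1-\omega^2/\omega_n^2}=\sum_{j\ge0}\lambda^{(j)}\omega^{2j},\qquad\lambda_n>0,\tag{4}$$

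with finitely many modes. Its usual dimensionless deformability is $\Lambda=\lambda(0)/m^5$.

On a circular orbit the tidal tensor has a static axisymmetric part and a rotating part. We write their amplitudes as

$$\mathcal E_{zz}=\frac{m'x^3}{M^3}h_0,\qquad \mathcal E_{\phi\phi}-\mathcal E_{rr}=\frac{3m'x^3}{M^3}h_2 ,$$

where the components are orthonormal and $z$ labels the orbital normal. Let $Z=d\tau/dt$ be the star's redshift, and let $\psi\Omega$ be the precession rate of its inertial frame. The rotating part drives the star at the proper frequency $2k\Omega$, where $k=(1-\psi)/Z$ [10].

To first order, a perturbation of the action changes $\mathcal G$ at fixed $\Omega$ by its value per unit time on the unperturbed orbit [6]. The tidal action is $\frac14\int d\tau\,\mathcal E_{ij}\lambda\,\mathcal E_{ij}$. With $B_0=Zh_0^2$ and $B_2=Zh_2^2$, it gives

$$\mathcal G-\mathcal G_{\rm pp}=\sum_{\rm stars}\frac{3m'^2x^6}{8M^6}\left[B_0\lambda(0)+3B_2\lambda(2k\Omega)\right].\tag{5}$$

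Through 2PN order (see the Appendix),

$$\begin{aligned}
k&=1-\nu x-\left(\tfrac32\nu-\tfrac13\nu^2\right)x^2,\\
B_0&=1+\left(\tfrac92+X+\tfrac32X^2\right)x+\left(\tfrac{135}8-\tfrac34X+\tfrac{523}{42}X^2+\tfrac{17}6X^3+\tfrac78X^4\right)x^2,\\
B_2&=1+\left(\tfrac12+X+\tfrac32X^2\right)x+\left(\tfrac{23}8+\tfrac{45}4X+\tfrac{47}{42}X^2+\tfrac{17}6X^3+\tfrac78X^4\right)x^2 .
\end{aligned}\tag{6}$$

The coefficient of each power of $x$ in $B_0$ and $B_2$ is positive for $0\le X\le1$.

Following the hybrid strategy of Refs. [1,2], we build these results into one Lagrangian. With $\Omega=\dot\theta$,

$$L=\tfrac12\mu(\dot r^2+r^2\Omega^2)+\frac{M\mu}r+U(\Omega)+W(r,\Omega)+\sum_{{\rm stars},\,n}L_n,\tag{7}$$

$$L_n=\tfrac12\left(\dot q_0^2-\omega_n^2q_0^2\right)+\tfrac12\left(|\dot q_2+2ik\Omega q_2|^2-\omega_n^2|q_2|^2\right)+\frac{g_0q_0+g_2\,{\rm Re}\,q_2}{r^3}.$$

Each mode has a real amplitude $q_0$ and a complex amplitude $q_2$, measured in the frame of the orbit. The couplings are $g_0^2=\frac34m'^2\lambda_n\omega_n^2B_0$ and $g_2^2=\frac94m'^2\lambda_n\omega_n^2B_2$.

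Setting the amplitudes to their stationary values leaves

$$\mathcal L(r,\Omega)=\tfrac12\mu r^2\Omega^2+\frac{M\mu}r+U+T,\qquad
T=\sum_{\rm stars}\frac{3m'^2}{8r^6}\left[B_0\lambda(0)+3B_2\lambda(2k\Omega)\right]+W.\tag{8}$$

The function $W$ collects smaller interactions, evaluated on the forced tide. It may be any finite sum of terms

$$r^{-a}\,b(x)\,w(k^2\Omega^2),\qquad 6\le a\le13,\tag{9}$$

where $b$ and $w$ have non-negative Taylor coefficients, $b$ is analytic for $|x|\le1/4$, and $w$ is rational. All of $T$ then has this form.

Adiabatic quadrupolar tides ($a=6$) and adiabatic multipoles $l=3,4,5$ ($a=2l+2$) are examples. The Appendix derives two more. The interaction of the two induced quadrupoles is

$$W_{11}=\frac{27mm'}{16r^{11}}\left[3\lambda_{\rm s}\lambda_{\rm s}'+5(\lambda_{\rm s}\lambda_{\rm d}'+\lambda_{\rm d}\lambda_{\rm s}')+19\lambda_{\rm d}\lambda_{\rm d}'\right],\tag{10}$$

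where $\lambda_{\rm s}=\lambda(0)$, $\lambda_{\rm d}=\lambda(2k\Omega)$, and primes denote the companion. The leading nonlinear tide of an irrotational ellipsoid with f-mode frequency $\omega_f$ is

$$W_9=\frac{\lambda(0)\,m'^3}{112\,\omega_f^2r^9}\left(234\gamma^2+126\gamma-40\right),\qquad\gamma=\frac1{1-4k^2\Omega^2/\omega_f^2}.\tag{11}$$

The bracket has positive Taylor coefficients in $k^2\Omega^2$. That nonlinearity strengthens the tide is known [12].

The circular sequence of Eq. (7) is correct in three limits.

(i) Without tides it is the 4PN sequence.

(ii) To first order in $\lambda$ it reproduces Eq. (5), for every mass ratio and to all orders in $\Omega/\omega_n$.

(iii) For Newtonian stars with linear quadrupolar response it is exact if only one body is deformable. If both are, it is correct through second order in $\lambda$ once $W_{11}$ is included.

The Lagrangian is not matched to general relativity away from circular orbits. Lemma 1 below shows that the threshold does not depend on that information.

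## III. INSTABILITY OF THE CONSERVATIVE EQUATIONS

### A. Locating the stability limit

Let $\xi$ denote $r$ and all the mode amplitudes, and let $V(\xi,\Omega)$ be $L$ at $\dot\xi=0$. Circular orbits satisfy $V_\xi=0$. The first lemma is the classical turning-point argument [3,13] in the form we need.

**Lemma 1.** *Suppose that on a circular orbit the Hessian of $L$ in the velocities $(\dot\xi,\Omega)$ is positive definite. Suppose also that $K=-V_{\xi\xi}$ is invertible with exactly one negative eigenvalue. If $\mathcal G''<0$, the orbit is Lyapunov stable up to rotations. If $\mathcal G''>0$, it has exactly one growing mode, and the growth rate is real.*

*Proof.* Eliminate $\Omega$ at fixed $J$. The linearized equations are $\mathsf M\,\delta\ddot\xi+\mathsf G\,\delta\dot\xi+\mathsf K\,\delta\xi=0$. Here $\mathsf M$ is positive definite, $\mathsf G$ is antisymmetric, and $\mathsf K=K+uu^T/V_{\Omega\Omega}$ with $u=V_{\xi\Omega}$. Along the sequence $d\xi/d\Omega=K^{-1}u$, so $\mathcal G''=V_{\Omega\Omega}+u^TK^{-1}u$. Therefore

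$$\det\mathsf K=\det K\;\mathcal G''/V_{\Omega\Omega}.$$

Since $\mathsf K\ge K$, at most one eigenvalue of $\mathsf K$ is non-positive.

If $\mathcal G''<0$, then $\mathsf K$ is positive definite. The energy has a nondegenerate minimum at fixed $J$, which persists for nearby $J$. This gives stability.

If $\mathcal G''>0$, then $\det(\sigma^2\mathsf M+\sigma\mathsf G+\mathsf K)$ is negative at $\sigma=0$ and positive for large $\sigma$, so it has a positive root. The conserved quadratic energy vanishes on the unstable subspace, because solutions there decay as $t\to-\infty$. A nondegenerate form with one negative direction cannot vanish on a plane. The unstable subspace is therefore one-dimensional. ∎

Let $\Omega_{\rm res}$ be the first pole of $T$. For $W=0$ it solves $2k\Omega=\min\omega_n$. If there is no pole with $x\le1/4$, set $\Omega_{\rm res}=\infty$. Put $\Omega_{\max}=\min(\Omega_{\rm res},1/8M)$.

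For $\Omega<\Omega_{\max}$, $T$ is a convergent sum of monomials $c\,r^{-a}x^i(k\Omega)^{2j}$ with $c\ge0$, and it can be differentiated term by term. Each monomial has logarithmic frequency derivative

$$\beta=\tfrac23i+2j\eta,\qquad\eta=D\ln(k\Omega).$$

Equation (6) gives $k>0.915$ and $|D^nk|/k<0.08$ for $n=1,2,3$. It follows that $0.92<\eta\le1$, $|D\eta|<0.09$ and $|D^2\eta|<0.11$. Thus

$$\beta\ge0,\qquad|D\beta|\le\beta/4,\qquad|D^2\beta|\le\beta/4.\tag{12}$$

Let $N=M\mu/r$, and let $t$ be the ratio of a monomial to $N$. For any quantity $h$ attached to the monomials, write $\langle h\rangle=\sum h\,t$.

The function $\mathcal L$ is strictly convex in $r$ and diverges at both ends. There is thus one circular orbit for each $\Omega$, with $\mathcal G=\min_r\mathcal L$ and

$$r^3\Omega^2=M(1+\langle a\rangle).\tag{13}$$

On this orbit, with $P=xrp/3M$,

$$\begin{aligned}
r^2\mathcal L_{rr}/N&=3+\langle a(a+2)\rangle,\\
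r\Omega\mathcal L_{r\Omega}/N&=2+\langle a(2-\beta)\rangle,\\
\Omega^2\mathcal L_{\Omega\Omega}/N&=1+P+\langle a+\beta^2-\beta+D\beta\rangle .
\end{aligned}$$

Since $\mathcal G''=\mathcal L_{\Omega\Omega}-\mathcal L_{r\Omega}^2/\mathcal L_{rr}$, the stability criterion is $\Psi<0$, where

$$\Psi\equiv\frac{\Omega^2\mathcal G''}N=1+P+\langle a+\beta^2-\beta+D\beta\rangle-\frac{\left[2+\langle a(2-\beta)\rangle\right]^2}{3+\langle a(a+2)\rangle}.\tag{14}$$

The main step is to write this as the minimum of an expression that is *linear* in the tidal terms:

$$\Psi=\min_{\rho\in\mathbb R}\left\{P-\Delta(\rho)+\langle\varphi(\rho)\rangle\right\},\tag{15}$$

$$\Delta=(1-\rho)(3\rho-1),\qquad\varphi=a(1-4\rho+2\rho^2)+(\beta+a\rho)^2-\beta+D\beta .$$

The minimum is attained at

$$\rho=\frac{2+\langle a(2-\beta)\rangle}{3+\langle a(a+2)\rangle}=-\frac{d\ln r}{d\ln\Omega}.\tag{16}$$

**Lemma 2.** *For every monomial, $\varphi>0$ for all real $\rho$. For $1/3\le\rho\le1$, also $\varphi\ge4a\Delta$ and $\varphi>11\beta/4$.*

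*Proof.* For $\rho\ge1/8$, Eq. (12) and $a\ge6$ give

$$\varphi\ge a(1-4\rho+8\rho^2)+(2a\rho-\tfrac54)\beta .$$

The first term is positive and the second is non-negative. We have $1-4\rho+8\rho^2=4\Delta+5(1-2\rho)^2$, and $2a\rho\ge4$ when $\rho\ge1/3$. This proves both bounds.

For $\rho<1/8$, put $s=\beta+a\rho$. Then

$$\varphi\ge a\left(1-\tfrac{11}4\rho+2\rho^2\right)+s^2-\tfrac54s\ge6\cdot\tfrac{21}{32}-\tfrac{25}{64}>0.\qquad∎$$

From now on $\rho$ denotes the value (16). If $\Psi\le0$, then $\Delta\ge P+\langle\varphi\rangle>0$. Lemma 2 therefore gives

$$\Psi\le0\quad\Longrightarrow\quad\tfrac13<\rho<1\quad\text{and}\quad\langle a\rangle<\tfrac14.\tag{17}$$

### B. Results

**Theorem 1.** *The function $\Psi$ has exactly one zero $\Omega_{\rm isco}$ in $(0,\Omega_{\max})$, and this zero is simple. Every circular orbit with $\Omega<\Omega_{\rm isco}$ is Lyapunov stable up to rotations. Every circular orbit with $\Omega_{\rm isco}<\Omega<\Omega_{\max}$ and $dr/d\Omega<0$ has exactly one growing mode, with a real growth rate. The latter orbits include all those just inside the ISCO.*

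*Proof.* (a) *Existence.* As $\Omega\to0$, both $P$ and the tidal sums vanish, so $\Psi\to-1/3$.

Suppose first that $\Omega_{\rm res}>1/8M$. Equation (13) gives $r\ge M/x$. At $x=1/4$, therefore, $P\ge p/3>1/3\ge\Delta$, and $\Psi>0$.

Suppose instead that $\Omega_{\max}=\Omega_{\rm res}$, and that $\Psi\le0$ all the way to it. By Eqs. (13) and (17), both $r$ and $\langle a\rangle$ stay bounded near $\Omega_{\rm res}$. This is impossible, because $T$ diverges there at bounded $r$. In both cases $\Psi$ changes sign.

(b) *Uniqueness.* At a zero, differentiate Eq. (15) along the sequence. We may hold $\rho$ fixed, since it is the minimizer. Using $d\ln t/d\ln\Omega=\beta+(a-1)\rho$ and $s=\beta+a\rho$, we find

$$\frac{d\Psi}{d\ln\Omega}=P\left[\frac23\left(1+\frac{x}{p}\frac{dp}{dx}\right)-\rho\right]+\Big\langle[\beta+(a-1)\rho]\varphi+(2s-1)D\beta+D^2\beta\Big\rangle .$$

The first bracket is at least $4/3-\rho>0$, by Eqs. (3) and (17). In the second term, $s>2$ and $\beta+(a-1)\rho\ge5s/6$. Also $|(2s-1)D\beta+D^2\beta|\le s\beta/2$ by Eq. (12). Since $\varphi>11\beta/4$, every monomial contributes positively. All zeros are thus simple upward crossings, and there can be only one.

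(c) *Dynamics.* We check the hypotheses of Lemma 1 whenever $\rho>0$. By Eq. (17), this includes all orbits with $\Psi\le0$ and a neighborhood of the ISCO.

The mode block of $K$ is positive definite below resonance. Its Schur complement is $-\mathcal L_{rr}<0$, so $K$ has the required signature.

In the velocity Hessian the $\dot\xi$ block is positive definite. Let $I$ be its Schur complement. The orbital terms contribute $N(1+\langle a\rangle+P)$ to $\Omega^2I$. A monomial of $W$ contributes $Nt(\beta^2-\beta+D\beta)\ge-Nt/2$. An oscillator with stationary value $T_n$ contributes

$$2T_n\left[\frac{\Omega^2g''}g+\frac y{1-y}(\eta^2-\eta+D\eta)\right],$$

where $y=(2k\Omega/\omega_n)^2$ for $q_2$ and $y=0$ for $q_0$.

The positive coefficients of $B_0$ and $B_2$ imply $D^2\ln g\ge0$, so $\Omega^2g''/g\ge-1/4$. Moreover, $\eta^2-\eta+D\eta>-0.17$ and $DT_n\ge1.84\,T_n\,y/(1-y)$. The oscillator therefore contributes at least $-T_n/2-DT_n/5$.

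Finally, $\langle1\rangle\le\langle a\rangle/6$, and $\rho>0$ implies $\langle\beta\rangle<(1+\langle a\rangle)/3$. Hence

$$\frac{\Omega^2I}N\ge1+\langle a\rangle-\frac{\langle1\rangle}2-\frac{\langle\beta\rangle}5>1+\langle a\rangle-\frac{\langle a\rangle}{12}-\frac{1+\langle a\rangle}{15}>0 .$$

Lemma 1 now applies. ∎

By Eq. (1), the ISCO is also the unique minimum of $E$ and of $J$ on this sequence.

It is not obvious that a stronger tide lowers its frequency. At fixed $\Omega$, an added attraction increases $r$ and so weakens every other tidal term. The next theorem shows that this compensation is never complete.

**Theorem 2.** *If no coefficient $c$ of $T$ decreases and at least one increases, then $\Omega_{\rm isco}$ strictly decreases.*

*Proof.* Interpolate linearly between the two sets of coefficients. Fix $\Omega$ below the final value of $\Omega_{\max}$, which cannot exceed the initial value. Let $\langle h\rangle_\delta$ be the rate of change of $\langle h\rangle$ along the interpolation at fixed $r$. The radial equation gives

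$$\delta\ln r=\frac{\langle a\rangle_\delta}{3+\langle a(a+2)\rangle}\le\frac{\langle a\rangle_\delta}3 .$$

At a zero of $\Psi$ we have $\Delta-\langle\varphi\rangle=P$. Equation (15), Lemma 2 and $a-1\le12$ then give

$$\delta\Psi=\langle\varphi\rangle_\delta+\big[P-\langle(a-1)\varphi\rangle\big]\delta\ln r\ \ge\ 4\big(\Delta-\langle\varphi\rangle\big)\langle a\rangle_\delta=4P\langle a\rangle_\delta>0 .$$

Thus $\Psi$ can cross zero only upward during the interpolation.

If the initial ISCO lies below the final $\Omega_{\max}$, then $\Psi$ ends up positive there, and Theorem 1 places the final ISCO at a lower frequency. Otherwise the same conclusion follows from $\Omega_{\rm isco}<\Omega_{\max}$. ∎

Since $\lambda^{(j)}=\sum_n\lambda_n\omega_n^{-2j}$, the ISCO frequency decreases with every $\lambda_n$ and increases with every $\omega_n$. It lies below the adiabatic value, which lies below the point-mass value $\Omega_{\rm pp}$. Omitting any term of the form (9) can only raise it.

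We can now bound the ISCO without knowing the full spectrum. For each star, fix the static deformability $\lambda(0)$, the lowest frequency $\omega_1$, and $\omega_*=[\lambda(0)/\lambda^{(1)}]^{1/2}\ge\omega_1$. Let $\Omega_-$ and $\Omega_+$ be the ISCO frequencies obtained with the responses

$$\lambda_-(\omega)=\lambda(0)\left[1+\frac{\omega^2/\omega_*^2}{1-\omega^2/\omega_1^2}\right],\qquad
\lambda_+(\omega)=\frac{\lambda(0)}{1-\omega^2/\omega_*^2},\tag{18}$$

respectively. The term $W_{11}$, if present, is evaluated with the same response. The rest of $W$ is held fixed.

**Theorem 3.** *For all spectra with these data,*

$$\Omega_-\le\Omega_{\rm isco}\le\min(\Omega_+,\Omega_{\rm res}).\tag{19}$$

*Neither bound can be improved.*

*Proof.* Jensen's inequality and $\omega_n\ge\omega_1$ give, for $j\ge1$,

$$\lambda(0)\,\omega_*^{-2j}\le\lambda^{(j)}\le\lambda(0)\,\omega_*^{-2}\omega_1^{-2(j-1)} .$$

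The outer members are the Taylor coefficients of $\lambda_+$ and $\lambda_-$. Theorems 1 and 2 give Eq. (19).

If $\omega_*=\omega_1$, the star has one mode and its two comparison responses coincide with the true one. Otherwise take two modes, at $\omega_1$ and $\omega_2>\omega_*$, with positive weights fixed by $\lambda(0)$ and $\omega_*$. Below $\omega_1$, the response and its derivatives tend to those of $\lambda_-$ as $\omega_2\to\infty$, and to those of $\lambda_+$ as $\omega_2\to\omega_*$.

Hence $\Psi$ converges at each $\Omega<\Omega_{\max}$. Each $\Psi$ changes sign only once. Its zero therefore tends to the zero of the limiting function, or to $\Omega_{\rm res}$ if that function has no zero below $\Omega_{\rm res}$. ∎

The same argument shows that the ISCO need not be a small perturbation of the point-mass ISCO. Scale all tidal terms to zero at fixed mode frequencies. Then $\Psi\to(p-1)/3$, so $\Omega_{\rm isco}\to\min(\Omega_{\rm pp},\Omega_{\rm res})$. When $\Omega_{\rm res}<\Omega_{\rm pp}$, no power series in $\Lambda$ about the point-mass ISCO can give the stability limit.

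Table I evaluates Eqs. (13) and (14) for two identical stars with one mode each. The pairs $(\Lambda,m\omega_f)$ follow approximately the relation of Ref. [14]. The roots were found by hand. As a check on the middle row, the linear dynamical tide gives $(\langle a\rangle,\Psi)=(0.0310,-0.051)$ at $x=0.143$ and $(0.0376,+0.003)$ at $x=0.147$.

**Table I.** Orbital frequency $f_{\rm isco}=\Omega_{\rm isco}/2\pi$ in Hz, rounded to 5 Hz, for $m=m'=1.4M_\odot$. All three ISCO columns include $W_{11}$. The point-mass value is 1330 Hz.

| $\Lambda$ | $m\omega_f$ | Adiabatic | Linear dynamical | Dynamical with $W_9$ | $\Omega_{\rm res}/2\pi$ |
|---|---|---|---|---|---|
| 150 | 0.096 | 980 | 795 | 770 | 1195 |
| 400 | 0.079 | 835 | 650 | 630 | 970 |
| 1000 | 0.064 | 705 | 525 | 505 | 780 |

*The frequency dependence of the linear tide lowers the ISCO frequency by 19–26 per cent.* The cubic tide removes another 3–4 per cent. All three rows have $\Omega_{\rm res}<\Omega_{\rm pp}$.

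The first row corresponds roughly to the compactness $m/R=1/5$ used by LW. Their lower value, 488–540 Hz, reflects a point-mass limit of 697 Hz and Newtonian Love numbers, which are several times the relativistic ones.

## IV. THE APPROACH TO THE INSTABILITY

While the inspiral is slow, the binary follows the circular sequence. If $F$ is the gravitational-wave luminosity, Eq. (1) gives the radiated energy and the number of orbits per logarithmic frequency interval:

$$\frac{dE_{\rm gw}}{d\ln f}=-N\Psi,\qquad\frac{dN_{\rm orb}}{d\ln f}=-\frac{\Omega N\Psi}{2\pi F}.\tag{20}$$

By Theorem 1, both vanish linearly at the ISCO. This is the quasi-static counterpart of the suppression that LW found by integration. Close to the zero the quasi-static approximation fails, and radiation reaction smooths the transition.

Theorem 1 also shows that the strict stability limit depends on which modes are retained. A g-mode, however weakly coupled, produces a turning point below its own resonance. Such an instability is slow, as the following estimate shows.

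Add to Eq. (7) an oscillator that is initially at rest and obeys $\ddot C+\omega^2C=g(r)e^{in\theta}$ in the inertial frame, with $\omega>0$. Let $|g|\le g_*$ near a stable orbit of the original system. After a time $\tau$,

$$|\dot C|^2+\omega^2|C|^2\le g_*^2\tau^2,$$

whether or not the oscillator is resonant. Its energy is at most $g_*^2\tau^2/2$, and its angular momentum is at most $|n|g_*^2\tau^2/2\omega$ in magnitude. Its interaction energy is at most $g_*^2\tau/\omega$ in magnitude.

These quantities bound the changes in $E$ and $J$ of the original system. The energy minimum in Lemma 1 therefore keeps that system in any prescribed small neighborhood of its orbit for a time proportional to $1/g_*$, as $g_*\to0$.

A sufficiently weak mode thus cannot displace the orbit appreciably in the time that radiation reaction allows. This is consistent with the small phase shifts found for low-frequency resonances [8,15]. It is the reason Table I retains only the f-mode.

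## V. DISCUSSION

LW argued from numerical examples that the ISCO frequency carries information about the equation of state. Theorems 2 and 3 make that dependence precise. Within our equations, the static deformability alone gives only an upper bound. Adding $\omega_*$ and $\omega_1$ gives the optimal interval (19), which closes when the response consists of one mode.

The proofs use only Eqs. (3), (9) and (12), the stated bounds on $\eta$, and the positive coefficients of $B_0$ and $B_2$. They extend to any higher-order input with these properties. One example is a light star orbiting a black hole, for which the exact functions are

$$k=1,\quad B_0=(1-3x)^{-3/2},\quad B_2=(1-2x)^2B_0,\quad p=1-(1-6x)B_0 .$$

These have non-negative Taylor coefficients, and $p(1/4)=5$. We have not checked the conditions for the 3PN tidal field at general mass ratio [9].

Three limitations should be kept in mind.

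(i) Spins and gravitomagnetic tides are omitted. They need not have the sign required by Eq. (9).

(ii) Nonlinear tides enter Table I only at cubic order, in the Newtonian ellipsoid model. The truncation can be tested on the Newtonian $\Gamma=3$ ellipsoids of LW, for which $\lambda=0.299R^5$ and $\omega_f^2=1.091\,m/R^3$. Without relativistic terms or $W_{11}$, Eq. (14) gives about 730 Hz at linear order and 695 Hz at cubic order, for $R=5m$. Their fully nonlinear value is 657 Hz. Higher nonlinear orders may therefore lower Table I by several per cent.

(iii) A mode expansion cannot describe mass shedding. Numerical quasi-equilibrium sequences can end at mass shedding before reaching a turning point [16]. We do not claim that the ISCO comes first.

## APPENDIX: THE TIDAL COEFFICIENTS

**Relativistic factors.** These are implicit in Refs. [6,9]; we give a short derivation from published invariants. Through 2PN order, the redshift and precession [17] are

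$$\begin{aligned}
Z&=1-\left(\tfrac32-2X+\tfrac12X^2\right)x-\left(\tfrac98-\tfrac12X-\tfrac{13}{12}X^2+\tfrac23X^3-\tfrac5{24}X^4\right)x^2,\\
\psi&=\left(\tfrac32-X-\tfrac12X^2\right)x+\left(\tfrac98-\tfrac12X+\tfrac7{12}X^2-\tfrac76X^3-\tfrac1{24}X^4\right)x^2 .
\end{aligned}$$

They give $k$ in Eq. (6). The invariant $\mathcal E_{ij}\mathcal E_{ij}$ of Ref. [6], quoted in Eq. (2.8) of Ref. [18], gives

$$\tfrac14(h_0^2+3h_2^2)=1+(3-X+2X^2)x+\left(12+\tfrac14X+\tfrac{787}{84}X^2-X^3+\tfrac53X^4\right)x^2 .$$

It remains to find $h_0$. The regularized 2PN metric in harmonic coordinates is Lorentz covariant and polynomial in the masses. On a circular orbit, a boost along the velocities preserves $\mathcal E_{zz}$, the separation $r_h$, and the simultaneity of the two positions.

Hence $r_h^3\mathcal E_{zz}/m'$ is a series in $m/r_h$, $m'/r_h$ and $\Gamma_{\rm rel}^2-1$, where $\Gamma_{\rm rel}$ is the relative Lorentz factor. To the order needed, $\Gamma_{\rm rel}^2-1=v^2+(1-2\nu)v^4$ and $v^2=(M/r_h)[1-(3-\nu)M/r_h]$. Therefore

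$$h_0=\left(\frac M{r_hx}\right)^3\left[1+c_1\frac M{r_h}+c_2\frac{M^2}{r_h^2}\right],$$

with $c_1$ linear and $c_2$ quadratic in $X$. The separation is given by [19]

$$M/r_h=x\left[1+(1-\nu/3)x+(1-65\nu/12)x^2\right].$$

Two limits fix $c_1$ and $c_2$. For $m\ll m'$ and $\bar x=(m'\Omega)^{2/3}$, the self-force result [18,20] is

$$m'^2\mathcal E_{zz}=\frac{\bar x^3}{1-3\bar x}-\frac m{m'}\,\bar x^3\left(1+\tfrac32\bar x+\tfrac{23}8\bar x^2+\dots\right).$$

For $X\to1$, give the heavy star a small static axisymmetric quadrupole. The resulting change in $\mathcal G$ is proportional to $x^3h_0$. It is also the change in the companion's geodesic Lagrangian, which is proportional to $[(1-2x)H+x\bar K]/\sqrt{1-3x}$. Here

$$H=x^3\left(1+3x+\tfrac{50}7x^2+\dots\right),\qquad \bar K=x^3\left(1+\tfrac52x+\dots\right)$$

are the decaying static $l=2$ Regge–Wheeler functions at the orbit. Thus $h_0=1+\frac72x+\frac{561}{56}x^2$ at $X=1$.

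These conditions give $c_1=X/2$, which is overdetermined and provides a check, and $c_2=3+\frac{83}8X-\frac{159}{14}X^2$. The result is

$$h_0=1+\left(3-\tfrac12X+X^2\right)x+\left(9-\tfrac{47}8X+\tfrac{551}{84}X^2+\tfrac13X^4\right)x^2,$$

and Eq. (6) follows.

**Mutual interaction.** In the frame of the orbit, the Newtonian forced quadrupole is

$$Q=\frac{m'}{2r^3}\left[\lambda_{\rm s}\,{\rm diag}(1,1,-2)+3\lambda_{\rm d}\,{\rm diag}(1,-1,0)\right].$$

For two such quadrupoles, the interaction Lagrangian is

$$\tfrac14Q_{ij}Q'_{kl}\,\partial_{ijkl}\,r^{-1}=\frac{45Q_{rr}Q'_{rr}+6Q_{ij}Q'_{ij}}{4r^5}.$$

Substitution gives Eq. (10).

**Cubic tide.** Write the logarithmic strains of the ellipsoid as $\alpha_i=(\alpha+\zeta,\ \alpha-\zeta,\ -2\alpha)$. Volume changes first affect the Lagrangian at fourth order. In the model of Ref. [3], let $i_0$ be the unperturbed second moment of the mass along one axis.

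The magnitude of the self-gravitational energy is proportional to $1-\frac2{15}\sum\alpha_i^2-\frac4{315}\sum\alpha_i^3$. The irrotational kinetic energy is $i_0\Omega^2e^{2\alpha}\sinh^2(2\zeta)/\cosh(2\zeta)$. With $\epsilon=m'/r^3$, the stationary Lagrangian through cubic order is

$$\begin{aligned}
V/i_0={}&-\omega_f^2\left[3\alpha^2+\zeta^2+\tfrac27\alpha(\zeta^2-\alpha^2)\right]+4\Omega^2\zeta^2(1+2\alpha)\\
&+\epsilon\left[3(\alpha+\zeta)+\zeta^2+6\alpha\zeta-3\alpha^2\right].
\end{aligned}$$

The linear solution is $\alpha=\epsilon/2\omega_f^2$ and $\zeta=3\gamma\alpha$. Comparison with Eq. (8) gives $i_0=\lambda(0)\omega_f^2/2$. Evaluating the cubic terms on this solution gives Eq. (11).

Equations (10) and (11) are Newtonian. We use $k\Omega$ in them so that their poles coincide with those of the linear tide.
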